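\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\htau{\widehat\tau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{IntroTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{C*-algebras of interval maps by counting laps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L80; Secondary 37E05}
\keywords{piecewise monotonic map, lap number, scaled measure, dimension
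group, trace, KMS-state}

\begin{abstract}
Deaconu and Shultz attached two C*-algebras $F_\tau$ and $O_\tau$ to a
piecewise monotonic interval map $\tau$. They found the K-groups, decided
when the algebras are simple, and in the transitive case determined the
traces and KMS-states. We give a short proof of these results. The original
treatment of transitive maps rests on the spectral theory of the
Perron--Frobenius operator on functions of bounded variation. We replace that
theory by one recursion for lap numbers, which holds because an interval
meets at most two laps that it does not contain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
In \cite{DS}, Deaconu and Shultz attach C*-algebras $F_\tau\subset O_\tau$ to
each piecewise monotonic map $\tau$ of $I=[0,1]$. These do for $\tau$ what
the Cuntz--Krieger algebra and its AF core do for a shift of finite type
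\cite{CK}. The hardest part of the theory concerns transitive maps, and it
depends on three facts that \cite{DS} takes from papers of Shultz.

The first is that a transitive map is strongly transitive. In \cite{Sh1} this
is deduced from work of Hofbauer \cite{Hof} or Buzzi \cite{Buz}. The second
is that a transitive map which is not essentially injective splits into
topologically exact pieces, and that the dimension group of each piece has
just one state. In \cite{Sh2} this comes from Rychlik's spectral theorem
\cite{Ry} for the Perron--Frobenius operator, together with an appendix on
uniform convergence of its powers. The third is that the scaling factor is
the exponential of the entropy, for which \cite{Sh2} also uses spectral
results of Ruelle \cite{Rue}.

Here all three facts get elementary proofs, and the general theorems of
\cite{DS} are then derived in full. No result of \cite{DS, Sh1, Sh2} is
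assumed.

\subsection*{Construction}
Doubling countably many points of $I$ turns $\tau$ into a local homeomorphism
$\sigma$ of a compact ordered space $X$. The algebra $F_\tau$ comes from the
equivalence relation ``$\sigma^nx=\sigma^ny$ for some $n$'', and $O_\tau$
from the groupoid that also allows two different exponents. For surjective
$\tau$ there is a canonical endomorphism $\Phi$ of $F_\tau$. The transfer map
$\L$ sums a function over the fibers of $\sigma$. It induces a map $\L_*$ on
the ordered group $DG(\tau)=C(X,\Z)/\bigcup_n\ker\L^n$. Precise definitions
are given below.

\subsection*{Summary of results}
The next four statements, all due to Deaconu and Shultz, comprise the seven
theorems announced in the introduction of \cite{DS}.

\begin{IntroTheorem}[Props.~\ref{simpleF}, \ref{simpleO}]
Let $\tau$ be surjective. Simplicity of $F_\tau$ is equivalent to topological
exactness of $\tau$, and simplicity of $O_\tau$ to transitivity of $\tau$.
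\end{IntroTheorem}

\begin{IntroTheorem}[Props.~\ref{AI}, \ref{AF}]
For every $\tau$, the algebra $F_\tau$ is an inductive limit of interval
algebras. It is AF exactly when $\tau$ has no homterval.
\end{IntroTheorem}

\begin{IntroTheorem}[Thms.~\ref{KF}, \ref{KO}]
As ordered groups, $K_0(F_\tau)\cong DG(\tau)$. For surjective $\tau$ this
isomorphism carries $\Phi_*^{-1}$ to $\L_*$, and with $\L$ acting on
$C(X,\Z)$,
\begin{align*}
K_0(O_\tau)&\cong\coker(\id-\L_*)\cong\coker(\id-\L),\\
K_1(O_\tau)&\cong\ker(\id-\L_*)\cong\ker(\id-\L).
\end{align*}
\end{IntroTheorem}

\begin{IntroTheorem}[Cors.~\ref{onI}, \ref{sum}, Thms.~\ref{kirch},
\ref{traces}, \ref{KMS}]
Let $\tau$ be transitive and not essentially injective, with entropy
$h_\tau$.
\begin{enumerate}
\item $F_\tau$ is a finite direct sum $\bigoplus_{j\in\Z/p\Z}A_j$ of simple
AF-algebras, each with a unique tracial state, and $\Phi(A_j)\subset A_{j-1}$.
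\item $O_\tau$ is separable, nuclear, simple and purely infinite, and
satisfies the UCT.
\item Exactly one probability measure on $I$ is scaled by $\tau$, and its
factor is $e^{h_\tau}$. It gives the only tracial state of $F_\tau$ that is
scaled by $\Phi$, and the factor there is $e^{-h_\tau}$.
\item $O_\tau$ has exactly one KMS-state for the gauge action, and its
inverse temperature is $h_\tau$.
\end{enumerate}
\end{IntroTheorem}

(The introduction of \cite{DS} pairs $\L_*$ with $\Phi_*$. We follow the body
of that paper, where $\L_*$ is paired with $\Phi_*^{-1}$.)

The main step is Lemma~\ref{growth}. Measure length by a measure $\mu$ that
$\sigma$ expands by a factor $s>1$. Then $\sigma^n$ cuts an interval $J$ into
monotone branches whose images have total length $s^n\mu(J)$. A two-term
recursion shows that there are only $O(s^n\mu(J))$ branches, so a definite
proportion of the images are long. The count gives the entropy. The existence
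of one long image gives the splitting into exact pieces. The abundance of
long images bounds every trace below by a fixed multiple of $\mu$, and this
forces uniqueness. On the algebraic side, the fiberwise matrix trace
\eqref{T} yields both $K_0(F_\tau)$ and the description of traces.

Our outside tools are the Schauder--Tychonoff theorem, basic C*-algebra
theory, and the four general facts about local homeomorphisms stated in
Section~\ref{algebras}, which \cite{DS} needs as well. The later sections of
\cite{DS} apply the theorems above to particular families of maps, and we do
not repeat those computations.

\subsection*{Other work on these questions}
The recursion in Lemma~\ref{growth} is a counting version of the inequality
of Lasota and Yorke \cite{LY}, and a simple relative of the growth lemmas
used for billiards \cite{CM}. The idea of combining such an inequality with a
covering property, to bound iterates of the transfer operator from below, is
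found in Liverani \cite{Liv}. The subtraction that ends the uniqueness proof
is Doeblin's device for Markov chains, and the period is found as it is for
an irreducible matrix. Scaled measures go back to Parry \cite{Par}, and
Lemma~\ref{scaled} follows \cite[Prop.~4.3]{Sh2}. The interval algebras of
Section~\ref{structure} are a version of those in \cite[\S12]{Sh1}, a route
that \cite{DS} mentions as an alternative. Our deductions of simplicity, pure
infiniteness and $K_*(O_\tau)$ from the general facts follow the lines of
\cite{DS}.

Strong transitivity of interval maps is also treated by Kameyama \cite{Kam}.
Among later papers, Thomsen \cite{Th} applies the unique trace theorem of
\cite{DS} to circle maps, and Carlsen and Thomsen \cite{CT} prove pure
infiniteness for much more general maps. For continuous transitive maps,
M\'alek and Roth \cite{MR} bound numbers of preimages from below by means of
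the Markov diagram. The new feature here is that lap counting alone supplies
the splitting, the uniqueness and the entropy. No invariant density, Markov
diagram or convergence theorem is needed.

\section{The local homeomorphism of a piecewise monotonic map}

We recall the space on which the algebras are built, and prove the two
topological facts about it that will be needed.

\begin{definition}
Call $\tau:I\to I$ \emph{piecewise monotonic} if for some finite set
$C=\{0=a_0<\dots<a_q=1\}$ it is continuous and strictly monotonic on each
$(a_{i-1},a_i)$. We take $C$ as small as possible. The branch $\tau_i$ is the
continuous extension of $\tau|_{(a_{i-1},a_i)}$ to $[a_{i-1},a_i]$, and
$\htau(A)=\bigcup_i\tau_i(A\cap[a_{i-1},a_i])$. Let $I_1$ be the smallest set
that contains $C$ and is invariant under all $\tau_i$ and $\tau_i^{-1}$. It
is countable. Put $I_0=I\setminus I_1$.
\end{definition}

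\begin{definition}
Form the ordered set $X$ from $I$ by splitting each $x\in I_1\cap(0,1)$ into
two points $x^-<x^+$, and write $x^\pm=x$ for all other $x$. Give $X$ the
order topology, and let $\pi:X\to I$ be the map $x^\pm\mapsto x$. A
\emph{cell} is a set $[a^+,b^-]$ with $a<b$ in $I_1$. On the cell
$J_i=[a_{i-1}^+,a_i^-]$ put $\sigma(x^\pm)=\tau_i(x)^\pm$ if $\tau_i$
increases, and $\sigma(x^\pm)=\tau_i(x)^\mp$ if $\tau_i$ decreases.
\end{definition}

The following can be read off from the definition. The space $X$ is compact
and metrizable, with no isolated point. Its clopen sets are the finite unions
of cells, and it is totally disconnected iff $I_1$ is dense in $I$. The set
$I_0$ is dense in both $I$ and $X$, inherits the same topology from both, and
is forward and backward invariant, with $\sigma=\tau$ on $I_0$.

\begin{notation}
An \emph{interval} of $X$ is an order convex subset. The \emph{laps} of
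$\sigma^n$ are the non-empty sets $\bigcap_{k<n}\sigma^{-k}J_{i_k}$, and
$\ell_n$ is their number. They partition $X$ into cells. A cell contained in
one of them is mapped by $\sigma^n$ monotonically and homeomorphically onto a
cell. In particular $\sigma$ is a local homeomorphism.
\end{notation}

The \emph{entropy} of $\tau$ is $h_\tau=\lim_n\frac1n\ln\ell_n$; the limit
exists because $\ell_{n+k}\le\ell_n\ell_k$. By density of $I_0$, the number
$\ell_n$ also counts the itineraries of length $n$ for $\tau$. So this is the
definition used in \cite{Sh2} for discontinuous maps. For continuous maps it
is the usual topological entropy \cite{MS}.

\begin{definition}
The map $\sigma$ is \emph{transitive} if, for all non-empty open $U$ and $V$,
some $\sigma^nU$ with $n\ge0$ meets $V$. It is \emph{topologically exact} if
every non-empty open $U$ has $\sigma^nU=X$ for some $n$. For $\tau$,
transitivity is defined in the same way with $\tau$ left undefined on $C$,
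while exactness and surjectivity are defined using $\htau$. We call $\tau$
\emph{essentially injective} if the intervals $\tau((a_{i-1},a_i))$ are
pairwise disjoint. A \emph{homterval} is a non-degenerate interval of $I$ on
which every $\tau^n$ is a homeomorphism.
\end{definition}

\begin{lemma}\label{transfer}
The map $\tau$ is transitive, essentially injective, surjective or
topologically exact iff $\sigma$ is respectively transitive, injective,
surjective or topologically exact.
\end{lemma}

\begin{proof}
The first two properties ask whether certain open sets are empty. This can be
tested on $I_0$, where the maps agree. For closed $A\subset I$, the sets
$\htau^n(A)$ and $\sigma^n(\pi^{-1}A)$ are closed, so each is the whole space
iff $\tau^n(A\cap I_0)=I_0$. Take $A=I$ for surjectivity, and let $A$ range
over the non-degenerate closed intervals for exactness.
\end{proof}

\begin{proposition}\label{strong}
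Let $\sigma$ be transitive. Then $\sigma$ is onto, and $X$ is the only
non-empty open set $W$ with $\sigma W\subset W$. Equivalently,
$\bigcup_{n\ge0}\sigma^nU=X$ for every non-empty open $U$.
\end{proposition}

\begin{proof}
If $\sigma X\ne X$, two disjoint non-empty open subsets of
$X\setminus\sigma X$ violate transitivity. So $\sigma$ is onto. For the rest
we may take $W=\bigcup_{n\ge0}\sigma^nK$, where $K$ is a non-empty open
interval. This set is dense.

We first show that $P=X\setminus W$ is finite. Call the maximal intervals of
$W$ \emph{components}. If a component $V$ meets $J_i$, the interval
$\sigma(V\cap J_i)$ lies in a component, which we call a \emph{successor} of
$V$. Call $V$ \emph{special} if it contains $K$ or meets more than one $J_i$.
At most $q$ components are special, and each has at most $q$ successors. Any
other component $V$ has exactly one successor. The chain of successors
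starting at such a $V$ reaches a special component, because some $\sigma^nV$
meets $K$. Every component is reached by successors from the one containing
$K$, so there are finitely many components. Thus $P$ is a finite union of
intervals with empty interior, and each of these has at most two points.

Suppose that $x\in P$. Since $\sigma^{-1}P\subset P$ and $\sigma$ is onto,
$\sigma$ permutes $P$ and $\sigma^{-1}P=P$. Choose $k\ge1$ with
$\sigma^kx=x$. Doubling $k$, we may assume that $\sigma^k$ increases on its
lap $Z$ containing $x$. Say $x$ is a limit from the right, the other case
being symmetric. Let $U=(x,y)$ with $y\in Z$ so close to $x$ that $U$ misses
the compact set $\sigma^k(X\setminus Z)$, which does not contain $x$. If
$\sigma^ky\le y$ then $\sigma^kU\subset U$, and otherwise
$\sigma^{-k}U\subset U$. So either the forward or the backward orbit of $U$
lies in $\bigcup_{|j|<k}\sigma^jU$. When $y$ is close to $x$, this union lies
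in any prescribed neighborhood of the finite set $P$. But transitivity makes
both orbits dense. Hence $P$ is empty.
\end{proof}

\begin{proposition}\label{homterval}
The space $X$ is totally disconnected iff $\tau$ has no homterval. This is
the case whenever $\tau$ is transitive.
\end{proposition}

\begin{proof}
An open interval that misses $I_1$ is a homterval. The union of all such
intervals is a proper open subset of $X$ that $\sigma$ maps into itself, so
for transitive $\tau$ it is empty by Proposition~\ref{strong}. It remains to
show that $I_1$ is not dense if there is an open homterval $J$.

Let $I'$ be the set of points whose $\tau$-orbit avoids $C$. By minimality of
$C$ we have $J\subset I'$. Call $x,y\in I'$ \emph{$k$-equivalent} if
$\tau^{ak}x=\tau^{bk}y$ for some $a,b\ge0$. Consider the points that either
lie outside $I'$ or are $1$-equivalent to a point of $\htau(C)\cap I'$. They
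form a set that contains $C$ and is invariant under all $\tau_i^{\pm1}$, and
so contains $I_1$. Each $1$-class is a union of at most $k$ $k$-classes.
Hence an open interval in $I'$ with no two points $k$-equivalent meets $I_1$
in a finite set, and it is enough to find one such interval for one $k\ge1$.

If the intervals $\tau^nJ$ are pairwise disjoint, take $J$ and $k=1$.
Otherwise some $\tau^aJ$ meets some $\tau^{a+b}J$ with $b\ge1$. Then
$J^*=\bigcup_{j\ge0}\tau^{a+jb}J$ is an open interval in $I'$, and
$g=\tau^{2b}$ is a strictly increasing map of $J^*$ into itself. Put $k=2b$.
If $g$ is the identity on $J^*$, take $J^*$. If $gx\neq x$ for some
$x\in J^*$, take the open interval between $x$ and $gx$, whose images under
the powers of $g$ are pairwise disjoint.
\end{proof}

\section{Counting laps}\label{counting}

This section contains the substance of the paper. The \emph{transfer map} on
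$C(X)$ is $\L f(y)=\sum_{\sigma x=y}f(x)$. For a cell $J$,
\begin{equation}\label{branches}
\L^n\chi_J=\sum_Z\chi_{\sigma^n(J\cap Z)},
\end{equation}
where $Z$ runs over the laps of $\sigma^n$.

\begin{definition}
A probability measure $\mu$ on $X$ is \emph{scaled}, with factor $s$, if
$\mu\circ\L=s\mu$. Equivalently, $\mu(\sigma B)=s\mu(B)$ for each Borel set
$B$ contained in some $J_i$. A finite positive measure $\nu$ is \emph{tail
invariant} if $\nu(f)=0$ whenever $f\in C(X)$ and $\L^nf=0$ for some $n$.
\end{definition}

\emph{For the rest of this section, $\sigma$ is transitive and not
injective.} In particular $X$ is totally disconnected, and $\L1\ge1$.

\begin{lemma}\label{scaled}
Scaled measures exist. Every scaled measure has full support, has factor
$s>1$, has no atoms, and is tail invariant.
\end{lemma}

\begin{proof}
By the Schauder--Tychonoff theorem, the continuous map
$\nu\mapsto(\nu\circ\L)/\nu(\L1)$ of the probability measures has a fixed
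point. Now let $\mu$ be any scaled measure. Its largest open null set is
mapped into itself by $\sigma$, so is empty by Proposition~\ref{strong}.
Since $\L1\ge2$ on a non-empty open set, $s=\mu(\L1)>1$. The last two claims
follow from $s^n\mu\{x\}=\mu\{\sigma^nx\}\le1$ and
$\mu(f)=s^{-n}\mu(\L^nf)$.
\end{proof}

\begin{notation}
Fix a scaled measure $\mu$, with factor $s$. Fix $m$ with $t=s^m\ge3$, and
let $\delta>0$ be the least measure of a lap of $\sigma^m$. Call an interval
\emph{long} if its measure is at least $\delta/4$. The \emph{$k$-th images}
of a cell $J$ are the cells $\sigma^{mk}(J\cap Z)$, one for each lap $Z$ of
$\sigma^{mk}$ that meets $J$. They are counted with multiplicity.
\end{notation}

\begin{lemma}\label{growth}
Let $J$ be a cell. For all large $k$, the number of $k$-th images of $J$ is
at most $2t^k\mu(J)/\delta$, and at least $t^k\mu(J)/2$ of them are long.
\end{lemma}

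\begin{proof}
Let $N_k$ be the number of $k$-th images. Their measures add up to
$t^k\mu(J)$. Each $k$-th image $Y$ gives rise to one $(k+1)$-st image for
every lap of $\sigma^m$ that it meets. All of these laps except the first and
the last lie inside $Y$, so there are at most $2+\mu(Y)/\delta$ of them.
Summing over $Y$ gives
\begin{equation}\label{recursion}
N_{k+1}\le2N_k+t^k\mu(J)/\delta .
\end{equation}
As $N_0=1$ and $t\ge3$, induction yields $N_k\le2^k+t^k\mu(J)/\delta$. For
large $k$ this is at most $2t^k\mu(J)/\delta$. The images that are not long
then have total measure at most $N_k\delta/4\le t^k\mu(J)/2$. So the long
ones have total measure at least $t^k\mu(J)/2$, and each has measure at most
$1$.
\end{proof}

\begin{corollary}\label{entropy}
For large $k$ we have $t^k/2\le\ell_{mk}\le2t^k/\delta$. Hence every scaled
measure has factor $e^{h_\tau}$, and $h_\tau>0$.
\end{corollary}

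\begin{proof}
Take $J=X$ in the lemma, and recall that $\mu$ was an arbitrary scaled
measure.
\end{proof}

Since $\mu$ has no atoms, we can partition $X$ into cells $K_1,\dots,K_r$ of
measure less than $\delta/8$. A long interval meets at least three of them.
Therefore \emph{every long interval contains some $K_i$}.

\begin{theorem}\label{pieces}
There are $p\ge1$ and a partition of $X$ into clopen sets $X_j$,
$j\in\Z/p\Z$, such that $\sigma X_j=X_{j+1}$, and such that each non-empty
open $U\subset X_j$ satisfies $\sigma^nU=X_{j+n}$ for all large $n$.
\end{theorem}

\begin{proof}
Fix a point of $X$. By Proposition~\ref{strong} it lies in some
$\sigma^{n_i}K_i$ for every $i$, so $K=\bigcap_i\sigma^{n_i}K_i$ is open and
non-empty. A non-empty open set contains a cell, and by Lemma~\ref{growth}
that cell has a long image. Thus
\begin{equation}\label{cover}
\text{each non-empty open $U$ has $\sigma^nU\supset K$ for some $n\ge1$.}
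\end{equation}
The set $S=\{n\ge1\mid\sigma^nK\supset K\}$ is therefore non-empty, and it is
closed under addition. So it contains all large multiples of $p=\gcd S$.

Let $X_j$ be the union of the sets $\sigma^nK$ with $n\equiv j\pmod p$. These
open sets cover $X$ by Proposition~\ref{strong}. They are disjoint: if
$U=\sigma^aK\cap\sigma^bK$ is non-empty, then \eqref{cover} gives $n$ with
$a+n$ and $b+n$ in $S$, so $a\equiv b\pmod p$. Hence they are clopen. We have
$\sigma X_j\subset X_{j+1}$, and equality holds because $\sigma$ is onto.

Finitely many sets $\sigma^aK$ with $p\mid a$ cover the compact set $X_0$. If
$b$ is a large multiple of $p$, then $b-a\in S$ for each of these $a$, so
$\sigma^bK=X_0$. By \eqref{cover}, some forward image of a non-empty open
$U\subset X_j$ thus contains $X_0$. That image lies in a single piece, so it
equals $X_0$, and all later images are whole pieces too.
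\end{proof}

\begin{theorem}\label{unique}
On each $X_j$, every tail invariant measure is a multiple of $\mu$. Moreover,
$\mu$ is the only scaled measure.
\end{theorem}

\begin{proof}
Let $\nu$ be tail invariant. If $\L^nf\ge0$ then $\nu(f)\ge0$, because the
non-negative function $g=(\L^nf/\L^n1)\circ\sigma^n$ has $\L^ng=\L^nf$.

By Theorem~\ref{pieces}, choose $N$ so that every $\sigma^NK_i$ contains a
whole piece. Let $J\subset X_j$ be a cell, let $n=mk$ with $k$ large, and let
$\chi$ be the characteristic function of $X_{j+n+N}$. A long $k$-th image $Y$
of $J$ lies in $X_{j+n}$ and contains some $K_i$, so $\L^N\chi_Y\ge\chi$.
Now \eqref{branches}, Lemma~\ref{growth} and Corollary~\ref{entropy} give
\[
\L^{n+N}\chi_J\ge\frac{t^k\mu(J)}2\,\chi,
\qquad
\L^{n+N}\chi_{X_j}\le\ell_n\ell_N\,\chi\le\frac{2t^k\ell_N}{\delta}\,\chi .
\]
With $c=\delta/(4\ell_N)$, it follows that
$\L^{n+N}\bigl(\chi_J-c\mu(J)\chi_{X_j}\bigr)\ge0$, and so
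$\nu(J)\ge c\,\nu(X_j)\mu(J)$. Every open set is a countable disjoint union
of cells. Therefore, for every tail invariant $\nu$,
\begin{equation}\label{minor}
\nu\ge c\,\nu(X_j)\,\mu\quad\text{on $X_j$.}
\end{equation}

Let $\lambda_j$ be the largest number with $\nu\ge\lambda_j\mu$ on $X_j$. The
positive measure $\nu'=(\nu-\lambda_j\mu)|_{X_j}$ is tail invariant, since
$\L^n(f\chi_{X_j})=\chi_{X_{j+n}}\L^nf$. Applying \eqref{minor} to $\nu'$
contradicts the maximality of $\lambda_j$ unless $\nu'=0$. So
$\nu=\lambda_j\mu$ on $X_j$.

If $\nu$ is a scaled measure, its factor is $s$ by Corollary~\ref{entropy}.
The function $\L\chi_{X_j}$ is supported in $X_{j+1}$, so the equation
$\nu(\L\chi_{X_j})=s\nu(X_j)$ says that $\lambda_{j+1}=\lambda_j$. Hence
$\nu=\mu$.
\end{proof}

As usual $\tau$ is read through its branches at the points of $C$. So a
probability measure $\rho$ on $I$ is \emph{scaled by $\tau$}, with factor
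$s'>0$, if $\rho(\tau_iB)=s'\rho(B)$ for all $i$ and all Borel sets
$B\subset[a_{i-1},a_i]$.

\begin{corollary}\label{onI}
The only probability measure on $I$ scaled by $\tau$ is $\pi_*\mu$. Its
factor is $e^{h_\tau}$.
\end{corollary}

\begin{proof}
Measures without atoms live on $I_0$, where $\sigma=\tau$. So we need only
show that such a $\rho$ has no atom $x$. Following an atom forward shows that
$s'\le1$. Then each point of the backward orbit of $x$ under $\htau$ has mass
at least $\rho\{x\}$. This is impossible, since that orbit is dense by
Proposition~\ref{strong}.
\end{proof}

Non-injectivity entered only through $s>1$, which lets the last term of
\eqref{recursion} dominate. It cannot be dropped: for an irrational rotation,
Theorem~\ref{pieces} is false.

\section{The C*-algebras}\label{algebras}

We return to an arbitrary piecewise monotonic $\tau$, define the two
algebras, and list the general results that we quote.

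Let $R_n=\{(x,y)\in X\times X\mid\sigma^nx=\sigma^ny\}$. For $a\in C(R_n)$
and $y\in\sigma^nX$, write $a(y)$ for the matrix
$(a(x,x'))_{x,x'\in\sigma^{-n}y}$. Matrix operations and the norm
$\sup_y\|a(y)\|$ make $C(R_n)$ a C*-algebra. Extension by zero embeds it in
$C(R_{n+1})$, and $C(R_0)=C(X)$.

\begin{definition}
The algebra $F_\tau$ is the inductive limit of the $C(R_n)$, that is, the
C*-algebra of the equivalence relation $R=\bigcup_nR_n$. The algebra $O_\tau$
is the C*-algebra of the \'etale groupoid
\[
G=\{(x,k-l,y)\mid k,l\ge0,\ \sigma^kx=\sigma^ly\}.
\]
Its topology has as a basis the sets obtained by fixing $k,l$ and restricting
$x,y$ to open sets. The middle coordinate is the \emph{degree}, and $F_\tau$
is the part of $O_\tau$ of degree zero.
\end{definition}

Restriction to the unit space gives a conditional expectation $E$ of $O_\tau$
onto $C(X)$. For $a\in C(R_n)$, let $T_na$ be the function
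$y\mapsto\Tr a(y)$, taken to be zero off $\sigma^nX$. By the definitions,
\begin{equation}\label{T}
T_na=\L^n(Ea).
\end{equation}
If $\sigma$ is onto, the \emph{canonical endomorphism} of $F_\tau$ is given
by
\[
\Phi(a)(x,y)=\frac{a(\sigma x,\sigma y)}{\sqrt{\L1(\sigma x)\,\L1(\sigma y)}} .
\]
Summing the diagonal entries over a fiber of $\sigma$ gives
\begin{equation}\label{LPhi}
\L(E\Phi(a))=Ea .
\end{equation}

The following hold for any local homeomorphism $\sigma$ of a compact metric
space. It is called \emph{essentially free} if no two distinct powers of it
agree on a non-empty open set.

\begin{enumerate}
\item[(F1)] $C^*(R)$ is simple iff $\emptyset$ and $X$ are the only
$R$-invariant open sets. If $C^*(G)$ is simple, they are the only
$G$-invariant open sets, and the converse holds for essentially free $\sigma$
\cite[Props.~II.4.5, II.4.6]{Ren1}, \cite[Prop.~2.5]{Ren2}.

\item[(F2)] $G$ is second countable and amenable. So its full and reduced
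algebras agree and are separable and nuclear \cite[Prop.~2.4]{Ren2}, and they
satisfy the UCT \cite{Tu}.

\item[(F3)] Let $\sigma$ be essentially free. Suppose that each non-empty
open set contains clopen sets $V'\subsetneq V$ such that a power of $\sigma$
maps $V'$ homeomorphically onto $V$. Then $C^*(G)$ is purely infinite
\cite[Prop.~2.4]{Ana}, \cite[Prop.~2.6]{Ren2}.

\item[(F4)] Let $\sigma$ be onto and $A=C^*(R)$. Then $\Phi$ is an
isomorphism of $A$ onto $\Phi(1)A\Phi(1)$, and $C^*(G)\cong A\times_\Phi\N$
\cite{Dea, Ana}. If $\Phi(1)$ is a full projection, there is a cyclic exact
sequence
\[
\cdots\to K_i(A)\xrightarrow{\id-\Phi_*}K_i(A)\to K_i(C^*(G))\to
K_{1-i}(A)\xrightarrow{\id-\Phi_*}\cdots
\]
by \cite[Thm.~4.1]{Pas}, or by \cite{PV} when $\Phi(1)=1$.
\end{enumerate}

\section{Simplicity of $F_\tau$ and $O_\tau$}

By Lemma~\ref{transfer}, the dynamical conditions below may be checked for
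$\sigma$.

\begin{proposition}\label{simpleF}
For surjective $\tau$, the algebra $F_\tau$ is simple iff $\tau$ is
topologically exact.
\end{proposition}

\begin{proof}
The $R$-saturation of an open set $U$ is the increasing union of the open
sets $\sigma^{-n}\sigma^nU$. By compactness and surjectivity, it equals $X$
iff $\sigma^nU=X$ for some $n$. Apply (F1).
\end{proof}

\begin{proposition}\label{simpleO}
For surjective $\tau$, the algebra $O_\tau$ is simple iff $\tau$ is
transitive. In that case $\sigma$ is essentially free.
\end{proposition}

\begin{proof}
Let $\sigma$ be transitive. Proposition~\ref{strong} rules out non-trivial
$G$-invariant open sets. Suppose that $\sigma^k=\sigma^l$ on a non-empty open
set $U$, with $k<l$. The interior of the fixed point set of $\sigma^{l-k}$
contains $\sigma^kU$ and is permuted by $\sigma$. Deleting one periodic orbit
from it leaves a proper non-empty open set that $\sigma$ maps into itself,
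contrary to Proposition~\ref{strong}. So $\sigma$ is essentially free, and
$O_\tau$ is simple by (F1).

Conversely, let $O_\tau$ be simple, and let $U$ be open and non-empty. By
(F1), finitely many sets $\sigma^{-k}\sigma^lU$ cover $X$. Applying a high
power of $\sigma$ shows that forward images of $U$ cover $X$.
\end{proof}

\section{The structure of $F_\tau$}\label{structure}

An \emph{interval algebra} is a finite direct sum of algebras $C([0,1],M_k)$.
We exhibit a chain of them inside $F_\tau$, which will also serve to compute
the K-groups.

List all the cells as $D_0=X,D_1,D_2,\dots$. For $n=0,1,\dots$ in turn,
choose a finite partition $\P_n$ of $X$ into cells, so fine that each of the
following finitely many sets is a union of members of $\P_n$:
\begin{itemize}
\item[(a)] $J_1,\dots,J_q$;
\item[(b)] $\sigma^n(D_k\cap Z)$, for $k\le n$ and $Z$ a lap of $\sigma^n$;
\item[(c)] $\sigma Y$, for $Y\in\P_{n-1}$ (when $n\ge1$).
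\end{itemize}
Let $Y\in\P_n$. By (b) with $k=0$, the set $\sigma^{-n}Y$ is a disjoint union
of cells $\phi_1Y,\dots,\phi_{d(Y)}Y$, where the $\phi_i$ are the inverse
branches of $\sigma^n$ on $Y$. Indexing the fibers by these branches
identifies $C(R_n)$ with $\bigoplus_YC(Y,M_{d(Y)})$, where summands with
$d(Y)=0$ are omitted. Composition with $\pi$ then embeds the interval algebra
\[
B_n=\bigoplus_{Y\in\P_n}C(\pi Y,M_{d(Y)})
\]
in $C(R_n)$. By (b), $\chi_{D_k}\in B_n$ for $n\ge k$.

\begin{proposition}\label{AI}
The algebras $B_n$ increase, and their union is dense in $F_\tau$.
\end{proposition}

\begin{proof}
Let $a\in B_n$ and $Y'\in\P_{n+1}$. As an element of $C(R_{n+1})$, the matrix
of $a$ at $y\in Y'$ is block diagonal. Its blocks are $a(\psi y)$, where
$\psi$ runs over the inverse branches of $\sigma$ on $Y'$. By (a) and (c),
$\psi Y'$ lies in a single member of $\P_n$. Also
$\pi\circ\psi=\tau_i^{-1}\circ\pi$ for some $i$. So each block is a
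continuous function of $\pi y$, and $a\in B_{n+1}$.

The union contains every $\chi_{D_k}$, and $f\circ\pi$ for every $f\in C(I)$.
These functions separate the points of $X$, so the closure of the union
contains $C(X)$. Finally, $C(R_n)$ is generated by $C(X)$ and the constant
matrix units, which lie in $B_n$.
\end{proof}

\begin{proposition}\label{AF}
The algebra $F_\tau$ is AF iff $\tau$ has no homterval. In particular it is
AF for transitive $\tau$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{homterval}. If $X$ is totally disconnected, the
$\chi_{D_k}$ alone separate points. The last proof then applies to the finite
dimensional subalgebras of the $B_n$ that consist of matrices constant on
each $Y$.

Otherwise some non-empty open interval $J\subset I$ misses $I_1$, and we may
view it as an open subset of $X$. Every $\sigma^n$ is injective on $J$, so
$faf=f^2Ea$ for $f\in C_0(J)$ and $a\in C(R_n)$. Thus $C_0(J)$ is a non-zero
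hereditary subalgebra of $F_\tau$ with no non-zero projection. An AF-algebra
has no such subalgebra.
\end{proof}

\begin{corollary}\label{sum}
Let $\tau$ be transitive and not essentially injective, and let $X_j$ be as
in Theorem~\ref{pieces}. Then $F_\tau$ is the direct sum of the simple
AF-algebras $A_j=\chi_{X_j}F_\tau$, and $\Phi(A_j)\subset A_{j-1}$.
\end{corollary}

\begin{proof}
Points equivalent under $R$ lie in the same piece. So $\chi_{X_j}$ is
central, and $A_j$ is the C*-algebra of the relation defined by $\sigma^p$ on
$X_j$. This map is topologically exact, so the proof of
Proposition~\ref{simpleF} shows that $A_j$ is simple. It is AF by
Proposition~\ref{AF}. The last claim holds because $\sigma^{-1}X_j=X_{j-1}$.
\end{proof}

\section{K-groups of $F_\tau$ and $O_\tau$}

The K-groups of $F_\tau$ come from applying \eqref{T} to projections.

\begin{definition}
The group $DG(\tau)$ is the quotient of $C(X,\Z)$ by
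$H=\bigcup_n\ker\L^n$. A class $[f]$ is positive if $\L^nf\ge0$ for some $n$.
The formula $\L_*[f]=[\L f]$ defines an injective endomorphism.
\end{definition}

\begin{theorem}\label{KF}
We have $K_1(F_\tau)=0$. The homomorphism $\iota:C(X,\Z)\to K_0(F_\tau)$ that
takes $\chi_D$ to the class of the projection $\chi_D$, for $D$ clopen,
induces an order isomorphism $DG(\tau)\cong K_0(F_\tau)$. For surjective
$\tau$, the maps $\L_*$ and $\Phi_*$ are mutually inverse under this
isomorphism.
\end{theorem}

\begin{proof}
Since each $\pi Y$ is contractible, $K_1(B_n)=0$. For the same reason, an
element of $K_0(B_n)$ is determined by its rank function, which is given by
$T_n$, and it is positive iff that function is non-negative. The group
$K_0(B_n)$ is generated by the diagonal matrix units, and these are
characteristic functions of cells.

Now use Proposition~\ref{AI} and the continuity of K-theory. They give
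$K_1(F_\tau)=0$ and show that $\iota$ is onto. Let $f\in C(X,\Z)$. For large
$n$, the class $\iota(f)$ comes from an element of $K_0(B_n)$ whose rank
function is $\L^nf$, by \eqref{T}. So $\iota(f)$ is zero, or positive,
exactly when some $\L^nf$ is.

Let $\tau$ be surjective and $D$ a cell. Since $\Phi(1)\in B_1$, the
projection $\Phi(\chi_D)=\chi_{\sigma^{-1}D}\Phi(1)$ lies in $B_n$ for large
$n$. By \eqref{T} and \eqref{LPhi}, its rank function there is
$\L^{n-1}\chi_D$. If its class is $\iota(g)$, then $\L^ng=\L^{n-1}\chi_D$ for
large $n$, that is, $\L_*[g]=[\chi_D]$. Hence $\L_*\Phi_*=\id$. As $\L_*$ is
injective, the two maps are mutually inverse.
\end{proof}

\begin{theorem}\label{KO}
For surjective $\tau$,
\begin{align*}
K_0(O_\tau)&\cong\coker(\id-\L_*)\cong\coker(\id-\L),\\
K_1(O_\tau)&\cong\ker(\id-\L_*)\cong\ker(\id-\L),
\end{align*}
where $\L$ acts on $C(X,\Z)$.
\end{theorem}

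\begin{proof}
By \eqref{LPhi}, the projection $\Phi(1)\in C(R_1)$ has rank one at every
point. So it is full in $C(R_1)$, and hence in $F_\tau$. Since
$K_1(F_\tau)=0$, (F4) identifies $K_0(O_\tau)$ and $K_1(O_\tau)$ with the
cokernel and kernel of $\id-\Phi_*$ on $K_0(F_\tau)$. This map differs from
$\id-\L_*$ by the commuting automorphism $-\L_*$, which gives the first
isomorphism in each line. On $H$ the map $\id-\L$ is bijective, with inverse
$\sum_n\L^n$. The snake lemma gives the second isomorphism in each line.
\end{proof}

\begin{theorem}\label{kirch}
Let $\tau$ be transitive and not essentially injective. Then $O_\tau$ is
separable, nuclear, simple and purely infinite, and satisfies the UCT.
\end{theorem}

\begin{proof}
In view of (F2) and Proposition~\ref{simpleO}, we need only check the
hypothesis of (F3). A non-empty open set contains a cell $V$ that is a proper
subset of some $X_j$. By Theorem~\ref{pieces}, $\sigma^nV=X_j$ for some $n$.
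The clopen sets $\sigma^n(V\cap Z)$, for $Z$ a lap of $\sigma^n$, then cover
$V$. Shrink them to a clopen partition of $V$, and pull each part back into
its set $V\cap Z$. This gives a clopen $V'\subset V$ that $\sigma^n$ maps
homeomorphically onto $V$. We have $V'\ne V$ because $\sigma^nV\neq V$.
\end{proof}

\section{Traces and KMS-states}

It remains to translate Theorem~\ref{unique}. A tracial state $\tr$ on
$F_\tau$ is \emph{scaled by $\Phi$}, with factor $\lambda$, if
$\tr\circ\Phi=\lambda\tr$.

\begin{lemma}\label{measures}
The tracial states of $F_\tau$ are exactly the states $\nu\circ E$, where
$\nu$ is a tail invariant probability measure. For surjective $\tau$, such a
state is scaled by $\Phi$ with factor $\lambda$ iff
$\nu=\lambda\,\nu\circ\L$.
\end{lemma}

\begin{proof}
A trace on $C(Y,M_d)$ is an integral of the matrix trace. So for a tracial
state $\tr$ and $a\in C(R_n)$, the value $\tr(a)$ depends only on $T_na$. By
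\eqref{T}, it follows that $\tr(a)=\tr(Ea)$ and that $\tr|_{C(X)}$ is tail
invariant. Conversely, $\L^nE(ab-ba)=T_n(ab-ba)=0$ for $a,b\in C(R_n)$, so
$\nu\circ E$ is a trace whenever $\nu$ is tail invariant.

Let $\tau$ be surjective. By \eqref{LPhi}, each $Ea$ has the form $\L f$, and
$\nu(E\Phi(a))=\nu(f)$ for every such $f$. So the equation
$\tr\circ\Phi=\lambda\tr$ says that $\nu(f)=\lambda\nu(\L f)$ for all
$f\in C(X)$.
\end{proof}

\begin{theorem}\label{traces}
Let $\tau$ be transitive and not essentially injective, with scaled measure
$\mu$. Each summand $A_j$ has a unique tracial state. The only tracial state
of $F_\tau$ scaled by $\Phi$ is $\mu\circ E$, and its factor is
$e^{-h_\tau}$.
\end{theorem}

\begin{proof}
The tracial states of $A_j$ are the tracial states of $F_\tau$ whose measure
lives on $X_j$. Now combine Lemma~\ref{measures}, Theorem~\ref{unique} and
Corollary~\ref{entropy}.
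\end{proof}

If $\tau$ is topologically exact, then $\sigma$ is transitive and not
injective, and $p=1$. So in that case $F_\tau$ itself has a unique tracial
state.

The \emph{gauge action} $\alpha_\theta$, $\theta\in\R$, multiplies elements
of degree $n$ by $e^{in\theta}$. For $\beta\in\R$, a state $\omega$ of
$O_\tau$ is a \emph{$\beta$-KMS state} if
\begin{equation}\label{kms}
\omega(ab)=e^{-n\beta}\omega(ba)
\end{equation}
for all $n$ and all $a,b\in C_c(G)$ with $a$ of degree $n$.

\begin{theorem}\label{KMS}
Let $\tau$ be transitive and not essentially injective, with scaled measure
$\mu$. Then $\mu\circ E$ is an $h_\tau$-KMS state of $O_\tau$, and there is
no other $\beta$-KMS state for any real $\beta$.
\end{theorem}

\begin{proof}
Let $\omega$ be a $\beta$-KMS state, and let $u_i$ be the characteristic
function of $\{(x,1,\sigma x)\mid x\in J_i\}$. For $f\in C(X)$ we have
$fu_iu_i^*=f\chi_{J_i}$ and $u_i^*fu_i=\L(f\chi_{J_i})$. Apply \eqref{kms}
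with $a=fu_i$ and $b=u_i^*$, and sum over $i$. This gives
$\omega(\L f)=e^\beta\omega(f)$. By Theorem~\ref{unique} and
Corollary~\ref{entropy}, $\omega|_{C(X)}=\mu$ and $\beta=h_\tau>0$. Taking
$b=1$ in \eqref{kms} now shows that $\omega$ vanishes in non-zero degrees.
Taking $n=0$ shows that it is a trace on $F_\tau$. So $\omega=\mu\circ E$ by
Lemma~\ref{measures}.

Conversely, let $\omega=\mu\circ E$ and $s=e^{h_\tau}$. For laps $Z$ of
$\sigma^k$ and $Z'$ of $\sigma^l$, and $n=k-l$, consider the set
\[
\{(x,n,y)\mid x\in Z,\ y\in Z',\ \sigma^kx=\sigma^ly\}.
\]
These compact open sets cover $G$, so it suffices to check \eqref{kms} for
$a$ supported in one of them. On that set $y=\gamma x$, where $\gamma$ is a
homeomorphism between clopen sets with $\mu(\gamma B)=s^n\mu(B)$. Changing
variables,
\[
\omega(ba)=s^n\int a(x,n,\gamma x)\,b(\gamma x,-n,x)\,d\mu(x)
=s^n\omega(ab).\qedhere
\]
\end{proof}

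\begin{thebibliography}{99}

\bibitem{Ana} C. Anantharaman-Delaroche, Purely infinite C*-algebras arising
from dynamical systems, \emph{Bull. Soc. Math. France} \textbf{125} (1997),
199--225.

\bibitem{Buz} J. Buzzi, Specification on the interval, \emph{Trans. Amer.
Math. Soc.} \textbf{349} (1997), 2737--2754.

\bibitem{CT} T. M. Carlsen and K. Thomsen, The structure of the C*-algebra of
a locally injective surjection, arXiv:1011.0583.

\bibitem{CM} N. Chernov and R. Markarian, \emph{Chaotic billiards}, Amer.
Math. Soc., Providence, RI, 2006.

\bibitem{CK} J. Cuntz and W. Krieger, A class of C*-algebras and topological
Markov chains, \emph{Invent. Math.} \textbf{56} (1980), 251--268.

\bibitem{Dea} V. Deaconu, Groupoids associated with endomorphisms,
\emph{Trans. Amer. Math. Soc.} \textbf{347} (1995), 1779--1786.

\bibitem{DS} V. Deaconu and F. Shultz, C*-algebras associated with interval
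maps, arXiv:math/0405469.

\bibitem{Hof} F. Hofbauer, Piecewise invertible dynamical systems,
\emph{Probab. Theory Related Fields} \textbf{72} (1986), 359--386.

\bibitem{Kam} A. Kameyama, Topological transitivity and strong transitivity,
\emph{Acta Math. Univ. Comenianae} \textbf{71} (2002), 139--145.

\bibitem{LY} A. Lasota and J. A. Yorke, On the existence of invariant
measures for piecewise monotonic transformations, \emph{Trans. Amer. Math.
Soc.} \textbf{186} (1973), 481--488.

\bibitem{Liv} C. Liverani, Decay of correlations for piecewise expanding
maps, \emph{J. Statist. Phys.} \textbf{78} (1995), 1111--1129.

\bibitem{MR} M. M\'alek and S. Roth, Constant slope models and perturbation,
arXiv:1801.08356.

\bibitem{MS} M. Misiurewicz and W. Szlenk, Entropy of piecewise monotone
mappings, \emph{Studia Math.} \textbf{67} (1980), 45--63.

\bibitem{Par} W. Parry, Symbolic dynamics and transformations of the unit
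interval, \emph{Trans. Amer. Math. Soc.} \textbf{122} (1966), 368--378.

\bibitem{Pas} W. L. Paschke, K-theory for actions of the circle group on
C*-algebras, \emph{J. Operator Theory} \textbf{6} (1981), 125--133.

\bibitem{PV} M. Pimsner and D. Voiculescu, Exact sequences for K-groups and
Ext-groups of certain cross-product C*-algebras, \emph{J. Operator Theory}
\textbf{4} (1980), 93--118.

\bibitem{Ren1} J. Renault, \emph{A groupoid approach to C*-algebras}, Lecture
Notes in Math. 793, Springer, Berlin, 1980.

\bibitem{Ren2} J. Renault, Cuntz-like algebras, \emph{Operator theoretical
methods (Timi\c soara, 1998)}, Theta, Bucharest, 2000, 371--386;
arXiv:math/9905185.

\bibitem{Rue} D. Ruelle, \emph{Dynamical zeta functions for piecewise
monotone maps of the interval}, CRM Monograph Series 4, Amer. Math. Soc.,
Providence, RI, 1994.

\bibitem{Ry} M. Rychlik, Bounded variation and invariant measures,
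\emph{Studia Math.} \textbf{76} (1983), 69--80.

\bibitem{Sh1} F. Shultz, Dimension groups for interval maps,
arXiv:math/0405466.

\bibitem{Sh2} F. Shultz, Dimension groups for interval maps II: the
transitive case, arXiv:math/0405467.

\bibitem{Th} K. Thomsen, Exact circle maps and KMS states, arXiv:1212.5399.

\bibitem{Tu} J.-L. Tu, La conjecture de Baum--Connes pour les feuilletages
moyennables, \emph{K-Theory} \textbf{17} (1999), 215--264.

\end{thebibliography}
\end{document}
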